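\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StPic}{StPic}
\newcommand{\tH}{\widehat{\coh}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
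\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[Dade's theorem and stable equivalences]{Dade's theorem and stable equivalences for artinian complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the modules with one-dimensional stable endomorphism ring over an artinian complete intersection algebra. Apart from one explicit family in codimension two, they are the Heller shifts of the residue field. This extends Dade's theorem on endotrivial modules for abelian $p$-groups. As a consequence, every stable equivalence of Morita type between such an algebra and an indecomposable self-injective algebra is a shift of a Morita equivalence, and we compute the stable Picard group.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a finite dimensional self-injective algebra is to find the algebras stably equivalent to it, and to decide whether the equivalences lift to derived categories. Even the invariance of the number of simple modules is the subject of a conjecture of Auslander and Reiten \cite{ARS}. In this paper we solve the problem, for stable equivalences of Morita type, when the algebra is an artinian complete intersection
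\[
A:=k[[x_1,\ldots,x_c]]/(f_1,\ldots,f_c).
\]
Here $k$ is a field, $c\geq 1$, and $f_1,\ldots,f_c$ is a regular sequence in $(x_1,\ldots,x_c)^2$. Familiar members of this class are the following.
\begin{itemize}
\item[$\circ$] Group algebras of abelian $p$-groups in characteristic $p$.
\item[$\circ$] Milnor algebras of isolated hypersurface singularities.
\item[$\circ$] Coinvariant algebras of complex reflection groups, and the cohomology rings of Grassmannians and flag varieties.
\end{itemize}
A stable equivalence takes a split simple module to a module $M$ whose stable endomorphism ring $\sEnd_A(M)$ is $k$. The main task is therefore to find all such modules. Write $\fm$ for the maximal ideal of $A$ and $\Omega$ for the Heller operator. We prove the two theorems below in Sections~\ref{dade} and~\ref{equiv}.

\begin{thm}[Dade's theorem for complete intersections]\label{thm:dade}
Let $M$ be an $A$-module without free summands. Then $\sEnd_A(M)=k$ if and only if one of the following holds.
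\begin{itemize}
\item[(i)] $M\simeq\Omega^nk$ for some $n\in\Z$.
\item[(ii)] $c=2$ and $M\simeq A/(y)$, where $\fm=(x,y)$ and $xy=0$.
\end{itemize}
\end{thm}

\begin{thm}[Classification of stable equivalences]\label{thm:equiv}
Let $k$ be algebraically closed, and let $\Lambda$ be an indecomposable finite dimensional self-injective $k$-algebra. Every stable equivalence of Morita type from $\Lambda$ to $A$ is a Morita equivalence followed by a power of $\Omega$. In particular, if one exists, then $\Lambda$ is a matrix algebra over $A$. For $c\geq2$ the stable Picard group of $A$ is $\Aut_k(A)\times\Z$.
\end{thm}

The closest earlier results concern group algebras. Dade \cite{Da} proved that the endotrivial modules of an abelian $p$-group are the Heller shifts of $k$, and Carlson \cite{Ca} showed that a module for a $p$-group is endotrivial precisely when its stable endomorphism ring is $k$. Together these give Theorem~\ref{thm:dade} for the first family listed above. The resulting descriptions of stable equivalences are due to Linckelmann \cite{Li} and to Carlson and Rouquier \cite{CR}. Rouquier \cite{Ro} obtained further lifting results by transferring gradings. We know of no earlier classification for general complete intersections.

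A complete intersection need not have a coproduct or a grading, so those methods are not available. In place of the tensor product of $M$ with its dual we use the endomorphism complex of a dg module over the polynomial ring of cohomology operators, obtained by reducing a matrix factorization of $M$ modulo the variables. Passing from a complete intersection to this polynomial ring through the Koszul complex is the method used by Carlson and Iyengar \cite{CI} for thick subcategories; we work in the form given by Burke and Walker \cite{BW}. Two other ingredients have known origins. Null-homotopies and derivatives of a matrix factorization satisfy Clifford relations, as in the work of Dyckerhoff \cite{Dy} and Murfet \cite{Mu}. Our Lemma~\ref{gap} is a borderline case of the familiar argument, going back to Murthy \cite{Mur}, that $c+1$ consecutive zeros force vanishing. The new point is that the condition $\sEnd_A(M)=k$ splits off a piece of the endomorphism complex whose cohomology has $c$ consecutive zeros, and that this determines $M$.

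Section~\ref{recollections} fixes notation and states the results we quote on stable categories and matrix factorizations. Section~\ref{prelim} contains three elementary lemmas. The proof of Theorem~\ref{thm:dade} in Section~\ref{dade} has two parts, according to whether some cohomology operator of degree two acts invertibly on $M$. In Section~\ref{equiv} we deduce Theorem~\ref{thm:equiv}.

The field $k$ has arbitrary characteristic, and is assumed to be algebraically closed only in Theorem~\ref{linck} and Section~\ref{equiv}. Modules over finite dimensional algebras are finitely generated. Gradings are cohomological, $L[i]^n=L^{n+i}$, and $[-,-]$ is the graded commutator. The Hilbert series of a graded vector space $L$ is $h_L(t)=\sum_n(\dim L^n)t^n$.

\section{Recollections}\label{recollections}

\subsection{The stable module category}
The algebra $A$ is local and symmetric. Its stable module category $\stmod A$ is triangulated with shift $\Omega^{-1}$, and we write $\tExt^n_A(M,N)=\sHom_A(M,\Omega^{-n}N)$. Heller shifts are always taken without free summands. By Auslander--Reiten duality \cite{ARS}, there is a linear form on $\tExt^{-1}_A(M,M)$ for which composition gives perfect pairings
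\begin{equation}\label{eq:dual}
\tExt^n_A(M,M)\times\tExt^{-1-n}_A(M,M)\longrightarrow k .
\end{equation}
If $M$ has no free summands, then $\tExt^0_A(M,k)$ and $\tExt^{-1}_A(M,k)$ have the dimensions of the top and of the socle of $M$, respectively. In particular, $\tExt^n_A(M,k)\neq0$ for all $n$ unless $M$ is free.

An $A$-$\Lambda$-bimodule $X$, projective on each side, induces a {\it stable equivalence of Morita type} if there is a $\Lambda$-$A$-bimodule $Y$, projective on each side, such that $X\ot_\Lambda Y\simeq A$ and $Y\ot_AX\simeq\Lambda$ up to projective bimodule summands. For $\Lambda=A$, these bimodules modulo projective summands form the {\it stable Picard group} $\StPic(A)$.

\begin{thm}\cite[Theorem 2.1]{Li}\label{linck}
Let $k$ be algebraically closed, and let $X$ induce a stable equivalence of Morita type between indecomposable nonsimple self-injective $k$-algebras. Then $X$ is the sum of a projective bimodule and an indecomposable bimodule $X'$. If the image of every simple module is stably isomorphic to a simple module, then $X'$ induces a Morita equivalence.
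\end{thm}

\subsection{Matrix factorizations}
Let $Q=k[[x_1,\ldots,x_c]]$, with maximal ideal $\fn$. Put
\[
S=k[\zeta_1,\ldots,\zeta_c],\qquad \deg\zeta_i=2,\qquad W=\sum_i f_i\zeta_i\in Q\ot_kS,
\]
and let $S_+=(\zeta_1,\ldots,\zeta_c)$. An element of an $S$-module is {\it torsion} if a power of $S_+$ kills it. By the {\it sheaf} of a graded $S$-module we mean the direct sum of the sheaves on $\bP^{c-1}=\Proj S$ associated with its even part and with its odd part shifted by one.

Let $\cC$ be the \v Cech complex, with terms $\cC^p=\bigoplus_{i_0<\cdots<i_p}S[(\zeta_{i_0}\cdots\zeta_{i_p})^{-1}]$ for $0\leq p\leq c-1$. With the total grading and the cup product, $\cC$ is a dg algebra in which $S$ is central. For a dg $S$-module $L$ set
\[
\tH(L):=\coh(L\ot_S\cC).
\]

\begin{lem}\label{cech}
Let $L$ be a dg $S$-module with finitely generated cohomology.
\begin{itemize}
\item[(i)] Each $\tH^n(L)$ is finite dimensional, and $\coh^n(L)\to\tH^n(L)$ is bijective for $n\gg0$.
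\item[(ii)] Let $c\geq2$. Suppose that $\coh(L)$ agrees in large degrees with a free $S$-module having $\binom ci$ generators in degree $a+i$, for $0\leq i\leq c$. Then $\tH^a(L)$ and $\tH^{a-1}(L)$ are one-dimensional.
\end{itemize}
\end{lem}

\begin{proof}
The finite filtration by \v Cech degree gives a spectral sequence converging to $\tH(L)$. Its second page consists of the cohomology groups of the twists of the sheaf of $\coh(L)$. Thus (i) follows from Serre's theorems. In (ii), only $p=0$ and $p=c-1$ contribute. A generator of degree $g$ contributes $t^g/(1-t^2)^c$ for $p=0$, and $t^{g-c-1}/(1-t^{-2})^c$ for $p=c-1$, in total degree. So the terms with $p=0$ lie in degrees $\geq a$ and the others in degrees $\leq a-1$. There is no room for a differential, and the claim follows.
\end{proof}

A {\it matrix factorization} is a finitely generated graded free $Q\ot_kS$-module $T$ with an endomorphism $d$ of degree one such that $d^2=W$. The linear maps between two matrix factorizations form a dg $Q\ot_kS$-module $\Hom(T,T')$ with differential $[d,-]$. Each $A$-module $M$ gives a matrix factorization $T_M$, as follows. Take a finite $Q$-free resolution $P$ of $M$ with a system of higher homotopies $\{d_\alpha\}$ \cite[Theorem 7.1]{Ei}, where $d_0$ is the differential, and set $T_M=P\ot_kS$ and $d=\sum_\alpha\zeta^\alpha d_\alpha$.

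Building on work of Orlov \cite{Or}, Burke and Walker identify $\stmod A$ with the homotopy category of matrix factorizations of $W$ on $\bP^{c-1}_Q$, in which morphisms are given by hypercohomology. Computing hypercohomology with $\cC$, we obtain their result in the following form.

\begin{thm}\cite{BW}\label{BW}
For $A$-modules $M$ and $N$ there are $Q$-linear isomorphisms of graded spaces, compatible with composition,
\[
\tExt^*_A(M,N)\simeq\tH(\Hom(T_M,T_N)).
\]
\end{thm}

The reduction $F=T_M/\fn T_M$ is a dg $S$-module, free of finite rank as a graded module. With $F^\#=\Hom_S(F,S)$ we have
\begin{equation}\label{eq:betti}
\tExt^*_A(M,k)\simeq\tH(F^\#).
\end{equation}
Indeed, build $T_k$ on the Koszul resolution of $k$. The augmentation $T_k\to S$ induces a map of dg modules $\Hom(T_M,T_k)\to F^\#$. Both sides are free and bounded below as graded $S$-modules, and the map is a quasi-isomorphism modulo $S_+$. Filtering by powers of $S_+$ shows that it is a quasi-isomorphism.

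\section{Preliminaries on gaps and cyclic modules}\label{prelim}

For a dg $S$-module $N$, put $N_0=N$ and let $N_j$ be the cone of $\zeta_j:N_{j-1}[-2]\to N_{j-1}$. There are exact sequences
\begin{equation}\label{eq:les}
\cdots\to\coh^{i-1}(N_j)\to\coh^{i-2}(N_{j-1})\xrightarrow{\zeta_j}\coh^i(N_{j-1})\to\coh^i(N_j)\to\coh^{i-1}(N_{j-1})\to\cdots
\end{equation}

\begin{defn}
We call $N$ {\it Koszul acyclic} if $\coh(N_c)=0$.
\end{defn}

Every module of the form $L\ot_S\cC$ is Koszul acyclic, since it has a finite filtration on each layer of which some $\zeta_i$ is invertible. The property passes to direct summands in the derived category of dg $S$-modules. We will use the fact that idempotents split in that category \cite{BN}.

\begin{lem}\label{gap}
Let $N$ be Koszul acyclic.
\begin{itemize}
\item[(i)] If $\coh(N)$ is bounded above, then it is zero.
\item[(ii)] If $\coh^i(N)=0$ for $-c\leq i\leq-1$, then $\coh^{\geq0}(N)\simeq S\ot_k\coh^0(N)$.
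\end{itemize}
\end{lem}

\begin{proof}
(i) If $m$ were the top nonzero degree, then \eqref{eq:les} would give $\coh^{m+j}(N_j)\simeq\coh^m(N)$ for all $j$. This fails for $j=c$.

(ii) By \eqref{eq:les} and induction on $j$, we have $\coh^i(N_j)=0$ for $j-c\leq i\leq-1$. We show by descending induction on $j\leq c-1$ that $\coh^{\geq0}(N_j)$ is a free $k[\zeta_{j+1},\ldots,\zeta_c]$-module generated in degree zero. This holds for $j=c-1$, because $\zeta_c$ is invertible on $\coh(N_{c-1})$ and $\coh^{-1}(N_{c-1})=0$.

Assume it for some $j$ with $1\leq j\leq c-1$. Then $\coh^i(N_j)=0$ for odd $i\geq-1$, so $\zeta_j$ maps onto $\coh^i(N_{j-1})$ for these $i$. Since $\coh^{-1}(N_{j-1})=0$, all these groups vanish. For even $i\geq0$ the sequence \eqref{eq:les} now becomes
\[
0\to\coh^{i-2}(N_{j-1})\xrightarrow{\zeta_j}\coh^i(N_{j-1})\to\coh^i(N_j)\to0 .
\]
As $\coh^{-2}(N_{j-1})=0$, the element $\zeta_j$ is regular on $\coh^{\geq0}(N_{j-1})$ with quotient $\coh^{\geq0}(N_j)$. This gives the statement for $j-1$.
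\end{proof}

The next lemma is a form of the matrix decomposition of a split Clifford algebra. No relations among the $l_i$ are required, and this will let us treat equations $f_i$ with quadratic terms along with the others.

\begin{lem}\label{clifford}
Let $D$ be a graded ring with elements $s_1,\ldots,s_c\in D^{-1}$ and $l_1,\ldots,l_c\in D^1$ such that $s_j^2=0$, $[s_i,s_j]=0$ and $[l_i,s_j]=\delta_{ij}$. Then there is an idempotent $\bar e\in D^0$ and an isomorphism of graded right modules
\[
D\simeq\bigoplus_{i=0}^c(\bar eD)[-i]^{\oplus\binom ci}.
\]
\end{lem}

\begin{proof}
Let $P_0=D$ and $P_j=s_1\cdots s_jD$. The elements $s_j$ and $l_j$ anticommute with $s_1,\ldots,s_{j-1}$, so left multiplication by them preserves $P_{j-1}$, and $s_jP_{j-1}=P_j$. The relations $s_j^2=0$ and $s_jl_j+l_js_j=1$ show that the surjection $s_j:P_{j-1}\to P_j[-1]$ has kernel $P_j$ and is split by $l_j$. Hence $P_{j-1}\simeq P_j\oplus P_j[-1]$. Finally, $P_c$ is a graded direct summand of $D$, so it has the form $\bar eD$.
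\end{proof}

\begin{lem}\label{cyclic}
Let $c\geq2$, and let $M$ be an $A$-module with simple top and simple socle such that $\sEnd_A(M)=k$. Then $M\simeq k$, or $M$ is as in Theorem~\ref{thm:dade}(ii).
\end{lem}

\begin{proof}
For any ideal $I$, the endomorphisms of $A/I$ that factor through $A\to A/I$ are given by the elements of $\ann I$. Thus
\begin{equation}\label{eq:cyclic}
\sEnd_A(A/I)=A/(I+\ann I).
\end{equation}
Write $M=A/I$. The ideal $\ann I\simeq\Hom_A(M,A)$ is the Matlis dual of $M$, so it is principal, say $\ann I=(x)$. We have $I=\ann(x)$ and $I+(x)=\fm$.

Suppose that $I\neq\fm$. By Nakayama's lemma $x\notin I+\fm^2$, so there are $y_1,\ldots,y_{c-1}\in I$ which together with $x$ minimally generate $\fm$. Lift these elements to $Q$. The products $xy_i$ lie in $(f_1,\ldots,f_c)$ and are linearly independent modulo $\fn^3$. Since $\fn\,(f_1,\ldots,f_c)\subset\fn^3$, they form part of a minimal generating set of $(f_1,\ldots,f_c)$, and hence are a regular sequence. They have a common factor, so $c=2$ and $A=Q/(xy,g)$ with $y=y_1$. As $x$ and $g$ are coprime in $Q$, the annihilator of $x$ in $A$ is $(y)$. Therefore $M=A/(y)$.
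\end{proof}

\section{Modules with trivial stable endomorphism ring}\label{dade}

In this section $c\geq2$ until the final proof, and $M$ is an $A$-module without free summands such that $\sEnd_A(M)=k$. Our aim is to find a Heller shift of $M$ to which Lemma~\ref{cyclic} applies. Let $T=T_M$ and $F=T/\fn T$, and consider the dg algebras
\[
\cE=\End(T)\ot_S\cC,\qquad \cB=\cE/\fn\cE=\End_S(F)\ot_S\cC .
\]
We denote their differentials by $\partial$ and their cohomology algebras by $E$ and $B$. By Theorem~\ref{BW} and \eqref{eq:dual}, $E=\tExt^*_A(M,M)$, $E^0=k$ and $\dim E^{-1}=1$. Each $x_j$ is nilpotent in $E^0$ and hence zero there, so we may choose
\[
\sigma_j\in\cE^{-1}\quad\text{with}\quad\partial\sigma_j=x_j .
\]

Fix a homogeneous basis of $T$. A partial derivative $\theta=\partial_{x_i}$ or $\theta=\partial_{\zeta_i}$ then acts on $\cE$ through matrix entries, as an even derivation commuting with the \v Cech differential. Since $d^2=W$, for $a\in\cE$ we have
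\begin{equation}\label{eq:diff}
\partial(\theta d)=\theta W,\qquad \theta(\partial a)=\partial(\theta a)+[\theta d,a].
\end{equation}

\begin{lem}\label{koszul}
As graded $S$-modules, $B\simeq\bigoplus_{i=0}^cE[i]^{\oplus\binom ci}$.
\end{lem}

\begin{proof}
The complex $\cE$ consists of free $Q$-modules, so $\cB$ is quasi-isomorphic to the Koszul complex of $x_1,\ldots,x_c$ on $\cE$. Left multiplication by $\sigma_j$ is a $Q\ot_kS$-linear null-homotopy for $x_j$ on $\cE$. Hence each of the $c$ successive cones that form the Koszul complex splits.
\end{proof}

If $\zeta a\neq0$ for some $\zeta\in S^2$ and $a\in E^{-2}$, then $\zeta$ is invertible in $E$, because $E^0=k$. So either some element of $S^2$ is invertible in $E$, or $S_+E^{-2}=0$. We consider these cases in turn.

\subsection{The periodic case}

\begin{prop}\label{periodic}
Suppose that some element of $S^2$ is invertible in $E$. Then $c=2$, and $M$ has simple top and simple socle.
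\end{prop}

\begin{proof}
Every $E^n$ is one-dimensional, so the kernel $K$ of $S^2\to E^2$ has dimension $c-1$. Write $f_i=\sum_jg_{ij}x_j$ with $g_{ij}\in\fn$. By \eqref{eq:diff}, the elements
\[
\mu_i=\partial_{\zeta_i}d-\sum_jg_{ij}\sigma_j\ \in\ \cE^{-1}
\]
are cycles. Let $\zeta=\sum_ia_i\zeta_i\in K$, and choose $\tau\in\cE^1$ with $\partial\tau=\zeta$. Since $\zeta$ is central, $\partial[a,\tau]=[\partial a,\tau]$ for all $a\in\cE$. Thus $[-,\tau]$ induces a linear map $E^{-1}\to E^0=k$. Moreover, each $[\sigma_j,\tau]$ is a cycle, so $g_{ij}[\sigma_j,\tau]$ is a boundary. Applying \eqref{eq:diff} to $\tau$, we see that $[\mu_i,\tau]$ is cohomologous to $a_i$.

It follows that every relation $\sum_ib_i\mu_i=0$ in $E^{-1}$ satisfies $\sum_ia_ib_i=0$ for all $\sum_i a_i\zeta_i\in K$. These relations form a space of dimension at least $c-1$, and so $\dim K\leq1$. This proves that $c=2$.

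Choose a basis $u,v$ of $S^2$ with $u$ invertible and $v$ zero in $E$. Both $\tH(F^\#)$ and $B$ are $E$-modules, so $u$ is invertible and $v$ is zero on them. By Lemma~\ref{cech}(i),
\[
\tH(F^\#)=\coh(F^\#)[u^{-1}],\qquad B=\coh(\End_SF)[u^{-1}].
\]
Setting $u=1$ turns $F^\#$ into a $\Z/2$-graded complex of finitely generated free $k[v]$-modules whose cohomology is killed by $v$. By the Smith normal form, it is the sum of a contractible complex and $r$ complexes $k[v]\xrightarrow{v}k[v]$, each in one of the two parities. Its cohomology has dimension $r$, and that of its endomorphism complex has dimension $2r^2$. Lemma~\ref{koszul} gives $2r^2=\dim B^0+\dim B^1=8$, so $r=2$. By \eqref{eq:betti}, the dimensions of the top and the socle of $M$ add up to $2$.
\end{proof}

\subsection{The nonperiodic case}
In this subsection we assume that $S_+E^{-2}=0$. Let $J\subset B$ be the set of torsion elements. It is a graded two-sided ideal. It is bounded above, because $B^{\geq0}$ is a finitely generated $S$-module by Lemma~\ref{cech}(i).

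\begin{lem}\label{split}
There is an idempotent $e\in B^0$ such that, as graded right $B$-modules,
\[
B\simeq\bigoplus_{i=0}^c(eB)[-i]^{\oplus\binom ci}.
\]
\end{lem}

\begin{proof}
We first note that a finitely generated graded projective right $B$-module which is torsion must be zero. It is a summand of a finite sum of shifts of $B$, so it is the cohomology of a Koszul acyclic dg $S$-module. It is contained in the corresponding sum of shifts of $J$, so Lemma~\ref{gap}(i) applies. In particular, $J^0$ contains no nonzero idempotent. It is therefore a nilpotent ideal of the finite dimensional algebra $B^0$.

The elements $x_j$ and $\partial_{x_i}W$ lie in $\fn\cE$, the latter because $f_1,\ldots,f_c\in\fn^2$. Hence $\sigma_j$ and $\partial_{x_i}d$ define classes $s_j\in B^{-1}$ and $l_i\in B^1$. Applying \eqref{eq:diff} to $\sigma_j$ gives $[l_i,s_j]=\delta_{ij}$. The elements $\sigma_j^2$ and $[\sigma_i,\sigma_j]$ are already cycles in $\cE$, of degree $-2$. By our assumption their classes are killed by $S_+$, so $s_j^2$ and $[s_i,s_j]$ lie in $J$.

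Thus Lemma~\ref{clifford} applies to $D=B/J$. Lift $\bar e$ to an idempotent $e\in B^0$, and let $P$ be the direct sum in the statement. The isomorphism $B/J\simeq P/PJ$ and its inverse lift to maps $B\to P\to B$. Their composite is multiplication by an element of $1+J^0$, which is a unit. So $P\simeq B\oplus P'$ with $P'=P'J$. The module $P'$ is torsion, and hence zero by the first paragraph.
\end{proof}

\begin{lem}\label{locfree}
The sheaf of $\coh(F^\#)$ is locally free of rank $2^c$.
\end{lem}

\begin{proof}
Let $G=eBe$. Taking endomorphisms in Lemma~\ref{split}, we get an isomorphism of graded $S$-modules
\begin{equation}\label{eq:matrix}
B\simeq\bigoplus_{i,j=0}^cG[i-j]^{\oplus\binom ci\binom cj}.
\end{equation}
We claim that $h_E=(1+t)^ch_G$. Some care is needed, since these series may be infinite in both directions.

If $\zeta a\neq0$ with $\zeta\in S^2$ and $a\in E^{-1}$, then by \eqref{eq:dual} there is $b\in E^{-2}$ with $a\zeta b\neq0$, contrary to our assumption. So $S_+$ kills $E^{-1}$ as well as $E^{-2}$, and every element of $E^{<0}$ is torsion. By Lemma~\ref{koszul} and \eqref{eq:matrix}, each of $E$, $B$ and $G$ is therefore bounded below modulo torsion, and has torsion submodule bounded above. The same two isomorphisms give
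\[
(1+t^{-1})^ch_E=(1+t^{-1})^c(1+t)^ch_G,
\]
and this identity holds separately for the torsion submodules and for the quotients by them. We cancel $(1+t^{-1})^c$ in $\Z((t^{-1}))$ for the former and in $\Z((t))$ for the latter. Adding the results proves the claim.

In degree zero the claim reads
\[
1=\sum_{i=0}^c\binom ci\dim G^{-i}.
\]
Since $0\neq e\in G^0$, we obtain $G^0=k$ and $G^{-c}=\cdots=G^{-1}=0$. Multiplication on both sides by a cycle representing $e$ is an idempotent endomorphism of $\cB$ in the derived category of $S$. So $G$ is the cohomology of a Koszul acyclic module, and Lemma~\ref{gap}(ii) gives $G^{\geq0}\simeq S$. By \eqref{eq:matrix} and Lemma~\ref{cech}(i), the sheaf of $\coh(\End_SF)$ is locally free of rank $4^c$.

Let $\cO$ be the local ring of a point of $\bP^{c-1}$, with residue field $\kappa$. Setting a suitable $\zeta_i$ equal to $1$ and localizing turns $F^\#$ into a $\Z/2$-graded complex of finitely generated free $\cO$-modules. Remove contractible summands to get a complex $U$ whose differential vanishes over $\kappa$. The complex $\End_\cO(U)$ has free cohomology of rank $4^c$, so it receives a quasi-isomorphism from its cohomology. This is a homotopy equivalence, because acyclic complexes of free modules over the regular ring $\cO$ are contractible. Tensoring with $\kappa$ shows that $\End_\cO(U)$ has rank $4^c$. Thus $U$ has rank $2^c$, and the differential of $\End_\cO(U)$ is zero, as one sees by comparing ranks over the fraction field. The K\"unneth formula over that field shows that the differential of $U$ is zero as well.
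\end{proof}

\begin{prop}\label{nonperiodic}
If $S_+E^{-2}=0$, then some Heller shift of $M$ has simple top and simple socle.
\end{prop}

\begin{proof}
The space $H=\tH(F^\#)$ is a graded right $B$-module. Applying $\Hom_B(-,H)$ to Lemma~\ref{split} gives
\[
H\simeq\bigoplus_{i=0}^c(He)[i]^{\oplus\binom ci}.
\]
By Lemmas~\ref{cech}(i) and~\ref{locfree}, the sheaf of $He$ is a line bundle on $\bP^{c-1}$. So $He$ agrees in large degrees with a shift of $S$, and $F^\#$ satisfies the hypothesis of Lemma~\ref{cech}(ii) for some integer $a$. By \eqref{eq:betti}, the spaces $\tExt^0_A(\Omega^aM,k)$ and $\tExt^{-1}_A(\Omega^aM,k)$ are one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dade}]
The modules in (i) have stable endomorphism ring $k$ because $\Omega$ is an autoequivalence of $\stmod A$. In (ii), the computation at the end of the proof of Lemma~\ref{cyclic} gives $\ann(x)=(y)$ and $\ann(y)=(x)$. So $\sEnd_A(A/(y))=k$ by \eqref{eq:cyclic}. Also $\Omega$ interchanges $A/(x)$ and $A/(y)$, so the family (ii) is closed under Heller shifts.

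Conversely, suppose that $\sEnd_A(M)=k$. If $c=1$, then $A=k[x]/(x^m)$ and the indecomposable module $M$ is $A/(x^i)$ for some $i$. By \eqref{eq:cyclic}, $i=1$ or $i=m-1$, so $M$ is $k$ or $\Omega k$. If $c\geq2$, Propositions~\ref{periodic} and~\ref{nonperiodic} provide a Heller shift of $M$ with simple top and simple socle, and Lemma~\ref{cyclic} finishes the proof.
\end{proof}

\begin{rem}
The complete intersection hypothesis cannot be weakened to the Gorenstein property. Over the five-dimensional Gorenstein algebra
\[
k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2),
\]
the quotient by $(x)$ has stable endomorphism ring $k$ by \eqref{eq:cyclic}. Its dimension is $3$, whereas $\dim\Omega^nk\equiv\pm1\pmod5$.
\end{rem}

\section{Classification of stable equivalences}\label{equiv}

From now on $k$ is algebraically closed. We follow the strategy of Linckelmann \cite{Li}: we locate the images of the simple modules and then apply Theorem~\ref{linck}. For $c\neq2$ the first step works for arbitrary stable equivalences.

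\begin{prop}\label{simples}
Let $\Lambda$ be a finite dimensional $k$-algebra, and let $\Phi:\stmod\Lambda\to\stmod A$ be a $k$-linear equivalence. If $c=2$, assume in addition that $\Lambda$ is self-injective and that $\Phi$ is exact. Then $\Lambda$ has exactly one nonprojective simple module $L$ up to isomorphism, and $\Phi(L)\simeq\Omega^nk$ for some $n$.
\end{prop}

\begin{proof}
Let $L_1,\ldots,L_r$ be the nonprojective simple $\Lambda$-modules. We have $r\geq1$, since $\stmod A\neq0$. Represent $\Phi(L_i)$ by a module $M_i$ without free summands. Then $\sEnd_A(M_i)=k$, and $\sHom_A(M_i,M_j)=0$ for $i\neq j$.

We claim that some $M_i$ is a Heller shift of $k$. Otherwise, by Theorem~\ref{thm:dade}, $c=2$ and every $M_i$ is periodic. The $L_i$ generate $\stmod\Lambda$ as a triangulated category, so the $M_i$ generate $\stmod A$. The dimensions of $\tExt^n_A(N,k)$ would then be bounded in $n$ for every $A$-module $N$. But they equal $n+1$ for $N=k$ and $n\geq0$.

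Say $M_1\simeq\Omega^nk$. For every $j$ we have $\sHom_A(M_j,M_1)=\tExt^{-n}_A(M_j,k)\neq0$. Hence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let the $A$-$\Lambda$-bimodule $X$ induce the given stable equivalence $\Phi$, which is then exact. The algebra $\Lambda$ is indecomposable, self-injective and not simple, so it has no projective simple module. By Proposition~\ref{simples} it has a unique simple module $L$, and $\Phi(L)\simeq\Omega^nk$.

The algebra $A\ot_k\Lambda^{\mathrm{op}}$ is self-injective. The bimodule Heller shift $\Omega^{-n}X$ induces the stable equivalence of Morita type $\Omega^{-n}\circ\Phi$, which takes $L$ to $k$. By Theorem~\ref{linck}, the nonprojective part of $\Omega^{-n}X$ induces a Morita equivalence. This proves the first statement. As $A$ is local, the algebras Morita equivalent to it are its matrix algebras.

Now let $\Lambda=A$ and $c\geq2$. Since $A$ is local and commutative, the bimodules giving Morita self-equivalences are the twists $A_\alpha$ with $\alpha\in\Aut_k(A)$. They are indecomposable, nonprojective and pairwise nonisomorphic. Bimodule Heller shifts commute with tensor products in $\StPic(A)$, so $(\alpha,n)\mapsto\Omega^nA_\alpha$ is a homomorphism
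\[
\Aut_k(A)\times\Z\longrightarrow\StPic(A).
\]
It is surjective by the first statement. If $(\alpha,n)$ is in its kernel, then $\Omega^nk\simeq k$. The Poincar\'e series of $k$ is $(1-t)^{-c}$, so $k$ is not periodic and $n=0$. Then $A_\alpha\simeq A$, and $\alpha=1$.
\end{proof}

The functor $\Omega^{-1}$ is induced by the shift of the bounded derived category \cite{Ri}. So Theorem~\ref{thm:equiv} answers the lifting question from the introduction.

\begin{cor}
Every stable equivalence of Morita type between an artinian complete intersection and an indecomposable self-injective algebra, over an algebraically closed field, is induced by a derived equivalence.
\end{cor}

\begin{rem}
Two questions are left open. Proposition~\ref{simples} does not use the Morita type hypothesis, but Theorem~\ref{linck} does. Must an indecomposable self-injective algebra that is merely stably equivalent to $A$ be a matrix algebra over $A$? Also, the modules in Theorem~\ref{thm:dade}(ii) and in the example at the end of Section~\ref{dade} both arise from writing the maximal ideal as a sum of two proper subideals with zero product. Over an artinian Gorenstein algebra with no such decomposition, when are the Heller shifts of $k$ the only modules with stable endomorphism ring $k$?
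\end{rem}

\end{document}
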